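\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\VMC}{\textsc{Vertex Multicut}}
\newcommand{\NMC}{\textsc{Node Multiway Cut}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ext}{ext}

\title{Computing Vertex Multicut and Multiway Cut\\ on AT-free and $H$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is AT-free if, among any three pairwise non-adjacent vertices, the neighborhood of one separates the other two.
This class contains the interval, permutation and cocomparability graphs.
Given a vertex-weighted graph and pairs of terminals, \VMC{} asks for a set of non-terminals of minimum weight whose removal separates every pair.
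The problem is known to be polynomial-time solvable on interval, permutation and co-bipartite graphs, whereas its complexity on cocomparability graphs has been open.
We solve it in polynomial time on all AT-free graphs.
For $n$ vertices, $m$ edges and $k$ terminals, our algorithm makes $O(k^2(n+m))$ minimum cut computations.
We then consider \NMC{}, in which all terminals must be separated from each other, and solve it in polynomial time on $P_6$-free graphs.
Both results are tight, since the two problems are NP-complete on graphs of independence number three.
We deduce complete dichotomies for $H$-free graphs.
\NMC{} is polynomial-time solvable if $H$ is an induced subgraph of $P_6$, $P_2+P_4$ or $3P_2$, and \VMC{} is so if $H$ is an induced subgraph of $P_1+P_4$.
All other cases are NP-complete.
\end{abstract}

\section{Introduction}
Separating two sets of vertices at minimum cost is a maximum flow problem, but asking for several separations at once usually leads to NP-hardness.
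Some of these problems become tractable again on graphs with a linear structure, such as interval and permutation graphs.
To understand how much structure is needed, we consider the AT-free graphs \cite{COS97}.
They retain the linear shape of these two classes, although they may have exponentially many minimal separators.
We are concerned with \VMC{}: given a vertex-weighted graph and pairs of terminals, find a set of non-terminals of minimum weight whose removal separates every pair.
The problem is also known as \textsc{Restricted Vertex Multicut} or \textsc{Multicut with Undeletable Terminals}.
When all pairs of terminals must be separated, we obtain \NMC{} \cite{GVY04}.

\VMC{} is NP-complete on trees \cite{GHKNU08} and on split graphs \cite{Pap12}.
On the positive side, Guo et al.\ \cite{GHKNU08} solved it in polynomial time on interval graphs, and Papadopoulos \cite{Pap12} did so on permutation graphs and on co-bipartite graphs.
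These three classes lie within the cocomparability graphs, which are AT-free.
Papadopoulos and Tzimas \cite{PT19} asked about the complexity on cocomparability graphs already for unweighted \NMC{}.
That special case can in fact be derived, for all AT-free graphs, from the work of Naves and Jost \cite{NJ11} on graphs in which a minimum multiway cut matches a maximum packing of paths between terminals.
With arbitrary pairs, however, one must also decide which terminals stay together.
As far as we know, \VMC{} has remained open on cocomparability graphs, even with unit weights.
Width-based methods do not help, since these graphs have unbounded mim-width \cite{KKST17}.
For a different cut problem on AT-free graphs, see Kenig \cite{Ken25}.

Here we show that \VMC{} is polynomial-time solvable on AT-free graphs with arbitrary weights.
We order the terminals and encode a solution by a word over $\{-1,+1\}$, whose cost is the weight of a minimum cut.
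This cost is not a sum of local terms, since a letter may affect the cut far from its own terminal.
We prove that, wherever the words are split into a prefix and a suffix, the costs form a Monge matrix under suitable lexicographic orders.
Moreover, only linearly many rows are needed to attain all column minima, and these rows can be found by binary search.
They serve as representative partial solutions in a dynamic program, a notion used, for instance, in \cite{BPT22}.
The exchange arguments are related to the classical monotonicity of parametric cuts \cite{Top78,GGT89}.

We next turn to \NMC{}, which is tractable on more classes.
It is polynomial-time solvable given a decomposition of bounded mim-width \cite{BPT22}, and Galby et al.\ \cite{GMSST22} solved it on chordal graphs by combining dynamic programming with minimum cuts.
Johnson et al.\ \cite{JMPPSL24} classified its complexity under finitely many forbidden subgraphs and under forbidden topological minors.
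For a forbidden \emph{induced} subgraph, Papadopoulos and Tzimas \cite{PT20} proved that the problem is polynomial-time solvable on $3P_1$-free graphs and NP-complete on $4P_1$-free graphs.
We are not aware of an earlier algorithm for $P_5$-free graphs.
We give one for $P_6$-free graphs.
It computes a polynomial family of sets that contains every terminal component of an optimal solution, and then assembles these components by dynamic programming.

The hard instances of \cite{PT20} are $P_7$-free and have asteroidal number at most three, while AT-free graphs are those of asteroidal number at most two.
Thus each of our algorithms reaches the boundary of tractability.
With a few further arguments, we classify both problems on $H$-free graphs for every graph $H$.
Table~\ref{tab:results} gives an overview.

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
graph class & \NMC & \VMC\\ \hline
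interval, permutation, co-bipartite & P \cite{GHKNU08,Pap12} & P \cite{GHKNU08,Pap12}\\
cocomparability, AT-free & P \cite{NJ11} & P, \textbf{Theorem~\ref{thm:at}}\\
$P_6$-free & P, \textbf{Theorem~\ref{thm:p6}} & NP-complete \cite{Pap12}\\
independence number three & NP-complete \cite{PT20} & NP-complete \cite{PT20}\\
$H$-free & dichotomy, \textbf{Theorem~\ref{thm:dichnmc}} & dichotomy, \textbf{Theorem~\ref{thm:dichvmc}}
\end{tabular}
\caption{Complexity of the two problems. Our algorithms allow arbitrary weights, and the hardness results hold for unit weights.}\label{tab:results}
\end{table}

\section{Preliminaries}
We work with finite simple graphs $G=(V,E)$ having $n$ vertices and $m$ edges.
For $A\subseteq V$, the set $N(A)$ consists of the vertices outside $A$ with a neighbor in $A$, and $N[A]=A\cup N(A)$.
A non-empty set $A$ is \emph{connected} if $G[A]$ is connected, and we identify components with their vertex sets.
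Two sets are \emph{anticomplete} if they are disjoint and no edge joins them.
We write $[a,b]=\{a,\ldots,b\}$.

A graph is \emph{$H$-free} if it has no induced subgraph isomorphic to $H$.
We use $P_r$ for the path on $r$ vertices, $+$ for disjoint union, and $sH$ for $s$ disjoint copies of $H$.
An \emph{asteroidal triple} consists of three pairwise non-adjacent vertices, any two of which are joined by a path avoiding the closed neighborhood of the third.
A graph is \emph{AT-free} if it has no such triple.

\paragraph{Multicuts and multiway cuts}
An instance of \VMC{} consists of a graph $G$, a set $T\subseteq V$ of $k$ \emph{terminals}, a set of pairs of distinct terminals called \emph{demands}, and positive integer weights $w$ on $V\setminus T$.
A \emph{multicut} is a set $X\subseteq V\setminus T$ such that no component of $G-X$ contains a demand.
The task is to find a multicut of minimum weight, or to report that none exists.
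In \NMC{} every pair of terminals is a demand, and a multicut is called a \emph{multiway cut}.
Statements on NP-completeness refer to the decision versions.
We assume that there is at least one demand.

By a \emph{minimum cut computation} we mean finding a set of non-terminals of minimum weight that separates two given sets of terminals.
This is one maximum flow computation in a network of size $O(n+m)$.

\paragraph{Unique solutions}
Number the non-terminals $v_1,v_2,\ldots$ and replace $w(v_i)$ by $2^{n+1}w(v_i)+2^i$.
A solution that is optimal for the new weights is optimal for the old ones.
We may therefore assume throughout that \emph{distinct sets have distinct weights}, so that optimal multicuts and separators are unique.
As weights are positive, no vertex can be dropped from an optimal multicut, which gives the following.

\begin{observation}\label{obs:two}
Every vertex of the optimal multicut $X$ has neighbors in at least two components of $G-X$ that contain terminals.
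\end{observation}

\section{Ordering and labeling the terminals}\label{sec:order}
In this section and the next, $G$ is AT-free.
If a component of $G[T]$ contains a demand, there is no multicut.
Otherwise we contract each component of $G[T]$ to a single terminal.
This preserves the multicuts.
It also preserves AT-freeness, since an asteroidal triple of the contracted graph lifts to one of $G$.
Hence we assume that $T$ is independent.

We first order the terminals, using the following theorem of Tucker \cite{Tuc72}.
Let $\mathcal S$ be a family of subsets of $T$.
Then $T$ has an ordering in which every member of $\mathcal S$ is consecutive, unless there are three elements of $T$ such that any two are joined, in the incidence graph of $(T,\mathcal S)$, by a path that uses no set containing the third.
If the ordering exists, it can be found in linear time \cite{BL76}.

\begin{lemma}\label{lem:order}
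In polynomial time we can compute an ordering $t_1,\ldots,t_k$ of $T$ such that, for every connected set $K$, the terminals in $N[K]$ are consecutive.
\end{lemma}
\begin{proof}
Let $\mathcal S$ consist of the sets $D\cap T$, where $D$ is a component of $G-N[u]$ for some $u\in T$.
If such a component $D$ does not contain a terminal $z$, then $D\cap N[z]=\emptyset$.
This is clear for $z=u$, and otherwise $z$ lies in another component of $G-N[u]$.
Thus a path of the incidence graph that uses no set containing $z$ gives a path of $G-N[z]$ with the same ends.
Three elements as in Tucker's theorem would therefore form an asteroidal triple of $G$.
So we can order $T$ with every member of $\mathcal S$ consecutive.

Suppose that $K$ is connected, $a<h<b$, $t_a,t_b\in N[K]$ and $t_h\notin N[K]$.
Then $K\cup\{t_a,t_b\}$ lies in one component $D$ of $G-N[t_h]$.
The set $D\cap T$ is not consecutive, a contradiction.
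\end{proof}

Fix this ordering.
A \emph{word} is a vector $x\in\{-1,+1\}^k$.
An \emph{$x$-labeling} is a map $\varphi\colon V\to\{-1,0,+1\}$ such that $\varphi(t_i)=x_i$ for all $i$ and $|\varphi(u)-\varphi(v)|\le1$ for all $uv\in E$.
Its \emph{weight} is $w(\varphi^{-1}(0))$.
The sets $\varphi^{-1}(0)$ are exactly the sets of non-terminals that separate $\{t_i:x_i=-1\}$ from $\{t_i:x_i=+1\}$.
Let $X(x)$ be the lightest such set and let $\kappa(x)$ be its weight.
Both are found by one minimum cut computation, and $\kappa(-x)=\kappa(x)$.

For a demand $\{t_a,t_b\}$ with $a<b$, we call $[a,b]$ a \emph{demand interval}.
A word is \emph{feasible} if it is non-constant on every demand interval.

\begin{lemma}\label{lem:words}
If $x$ minimizes $\kappa$ among the feasible words, then $X(x)$ is the optimal multicut.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:order}, for every $X\subseteq V\setminus T$ the terminals of a component of $G-X$ are consecutive.
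If $t_a$ and $t_b$ lie in one component of $G-X(x)$, then so do all terminals between them, and $x$ is constant on $[a,b]$.
Hence $X(x)$ is a multicut whenever $x$ is feasible.

Conversely, a multicut $X$ splits $t_1,\ldots,t_k$ into consecutive groups, one for each component of $G-X$ with a terminal.
Give the groups alternating signs, and let $y$ be the resulting word.
Every demand interval meets two consecutive groups, so $y$ is feasible.
Moreover $\kappa(y)\le w(X)$.
\end{proof}

To compare the costs of different words, we exchange parts of their labelings.
Let $\varphi$ be an $x$-labeling and $\psi$ a $y$-labeling.
A \emph{positive patch} is a component of the subgraph induced by $\{v:\varphi(v)>\psi(v)\}$.
A \emph{negative patch} is a component of the subgraph induced by $\{v:\varphi(v)<\psi(v)\}$.

\begin{lemma}\label{lem:patch}
The following hold.
\begin{enumerate}
\item[(i)] Exchanging the values of $\varphi$ and $\psi$ on a union of patches gives two labelings, for possibly different words, with the same total weight.
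\item[(ii)] If $x_h<y_h$, then $t_h\notin N[K]$ for every positive patch $K$. If $x_h>y_h$, the same holds for every negative patch.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the total weight is clearly unchanged.
It suffices to check an edge $uv$ such that the values are exchanged at $u$ but not at $v$.
By symmetry, let $\varphi(u)>\psi(u)$.
Since $v$ is not in the patch of $u$, we have $\varphi(v)\le\psi(v)$.
Then both $\psi(u)-\varphi(v)$ and $\varphi(u)-\psi(v)$ lie between $\psi(u)-\psi(v)\ge-1$ and $\varphi(u)-\varphi(v)\le1$.

For (ii), if $x_h<y_h$ then $\varphi\le0\le\psi$ on $N[t_h]$, so no positive patch meets $N[t_h]$.
The other case is symmetric.
\end{proof}

\section{Vertex Multicut on AT-free graphs}\label{sec:at}
Fix a position $i\in[1,k]$.
We write a word as $pq$, where the \emph{prefix} $p$ occupies the positions $[1,i]$ and the \emph{suffix} $q$ occupies $[i+1,k]$.
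Prefixes and suffixes are compared lexicographically, reading away from the split.
That is, $p\prec p'$ if $p_h<p'_h$ at the \emph{last} position $h$ where they differ, and $q\prec q'$ if $q_j<q'_j$ at the \emph{first} position $j$ where they differ.
Under these orders the costs form a Monge matrix.

\begin{lemma}\label{lem:monge}
If $p\prec p'$ and $q\prec q'$, then $\kappa(pq)+\kappa(p'q')\le\kappa(pq')+\kappa(p'q)$.
\end{lemma}
\begin{proof}
Let $\varphi$ and $\psi$ be optimal labelings for $x=pq'$ and $y=p'q$.
With $h$ and $j$ as above, we have $x_h<y_h$ and $x_j>y_j$, and the words agree strictly between $h$ and $j$.
Suppose that a patch $K$ contains terminals $t_a$ and $t_b$ with $a\le i<b$.
Then $a\le h<j\le b$, so $t_h,t_j\in N[K]$ by Lemma~\ref{lem:order}.
By Lemma~\ref{lem:patch}(ii), $K$ is neither positive nor negative, a contradiction.

Now exchange $\varphi$ and $\psi$ on all patches that contain a terminal of index greater than $i$.
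This gives a $pq$-labeling and a $p'q'$-labeling of total weight $\kappa(x)+\kappa(y)$.
\end{proof}

The matrix has exponential size.
To bound the number of useful rows, we look at the part of a cut that is adjacent to $t_i$.
For a word $x$, let $B(x)=X(x)\cap N(t_i)$.

\begin{lemma}\label{lem:boundary}
Let $p\prec p'$ and $q\prec q'$, with $p_i=p'_i=-1$.
Then $B(pq)\subseteq B(p'q')$.
If the two sets are equal, then $\kappa(pq')+\kappa(p'q)\le\kappa(pq)+\kappa(p'q')$.
\end{lemma}
\begin{proof}
Let $\varphi$ and $\psi$ be optimal labelings for $x=pq$ and $y=p'q'$.
On $N(t_i)$ both take values in $\{-1,0\}$.
Suppose that $v\in B(x)\setminus B(y)$.
Then $\varphi(v)=0$ and $\psi(v)=-1$, so $v$ lies in a positive patch $K$ with $t_i\in N[K]$.

If $K$ contains a terminal $t_a$, then $x_a>y_a$ and $a\ne i$.
By the definition of the orders, there is a position $h$ strictly between $a$ and $i$ with $x_h<y_h$.
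Lemma~\ref{lem:order} gives $t_h\in N[K]$, contrary to Lemma~\ref{lem:patch}(ii).
So $K$ contains no terminal.
Exchanging the values on $K$ gives an $x$-labeling and a $y$-labeling of total weight $\kappa(x)+\kappa(y)$, and hence both are optimal.
The new $x$-labeling is non-zero at $v$, which contradicts the uniqueness of $X(x)$.

If $B(x)=B(y)$, then $\varphi=\psi$ on $N[t_i]$.
By Lemma~\ref{lem:order}, no patch contains terminals on both sides of $t_i$.
Exchanging the values on the patches that contain a terminal of index greater than $i$ gives a $pq'$-labeling and a $p'q$-labeling, which proves the inequality.
\end{proof}

Let $\mathcal P$ be a set of prefixes of length $i$.
A subset $\mathcal Q\subseteq\mathcal P$ \emph{represents} $\mathcal P$ if
$\min_{p\in\mathcal Q}\kappa(pq)=\min_{p\in\mathcal P}\kappa(pq)$ for every suffix $q$.
This relation is transitive.

\begin{lemma}\label{lem:rep}
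Let $\mathcal P$ be a non-empty set of prefixes of length $i$ that end in $-1$.
With $O(k|\mathcal P|)$ minimum cut computations we can find a set $\mathcal Q$ that represents $\mathcal P$ and satisfies $|\mathcal Q|\le|N(t_i)|+1$.
\end{lemma}
\begin{proof}
For a suffix $q$, let $\beta(q)$ be the $\prec$-smallest prefix $p\in\mathcal P$ that minimizes $\kappa(pq)$.
The image $\mathcal Q$ of $\beta$ represents $\mathcal P$.
Lemma~\ref{lem:monge} implies the following.
\begin{equation}\label{eq:segment}
\text{If $p\prec p'$, $q\prec q'$ and $\kappa(p'q)<\kappa(pq)$, then $\kappa(p'q')<\kappa(pq')$.}
\end{equation}
Hence $\beta$ is non-decreasing.
Write $\mathcal Q=\{p^1\prec\cdots\prec p^r\}$ and choose suffixes $q^j$ with $\beta(q^j)=p^j$, so that $q^1\prec\cdots\prec q^r$.
For $j<r$, the definition of $\beta$ gives
\[
\kappa(p^{j+1}q^j)\ge\kappa(p^jq^j)\qquad\text{and}\qquad\kappa(p^jq^{j+1})>\kappa(p^{j+1}q^{j+1}).
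\]
By Lemma~\ref{lem:boundary}, $B(p^jq^j)$ is then a proper subset of $B(p^{j+1}q^{j+1})$.
All these sets lie in $N(t_i)$, so $r\le|N(t_i)|+1$.

We compute $\mathcal Q$ by the usual stack method for lower envelopes (see \cite{GG89}).
Read the suffixes as the binary numbers $0,\ldots,2^{k-i}-1$, in the order $\prec$, and insert the members of $\mathcal P$ in increasing order.
For the prefixes inserted so far, $\beta$ partitions the numbers into intervals.
We store these intervals and their prefixes on a stack, with the last interval on top.
The first prefix receives the whole range.

A later prefix $p'$ \emph{wins} at $q$ if $\kappa(p'q)<\kappa(\beta(q)q)$, that is, if it is strictly better at $q$ than all earlier prefixes.
By \eqref{eq:segment}, the suffixes at which $p'$ wins form a final segment.
We pop intervals as long as $p'$ wins at the first number of the top interval.
If an interval remains, we locate the start of the segment by binary search in the top interval and shorten that interval accordingly.
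We then push the segment if it is non-empty.
Each prefix is pushed and popped at most once, and causes at most one binary search with $O(k)$ evaluations of $\kappa$.
\end{proof}

We can now build an optimal word from left to right, one run of equal letters at a time.

\begin{theorem}\label{thm:at}
\VMC{} can be solved in polynomial time on vertex-weighted AT-free graphs, using $O(k^2(n+m))$ minimum cut computations.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:words}, it suffices to minimize $\kappa$ over the feasible words.
Call an interval \emph{free} if it contains no demand interval.
Let $\mathcal A_i$ be the set of prefixes $p$ of length $i$ such that
\begin{itemize}
\item $p_i=-1$, and $p_{i-1}=+1$ if $i>1$;
\item $p$ is non-constant on every demand interval contained in $[1,i]$.
\end{itemize}
The set $\mathcal A_1$ has one element.
For $p\in\mathcal A_i$ and $j>i$, let $\ext_j(p)$ be the prefix of length $j$ consisting of $-p$, then $j-i-1$ letters $+1$, and a final letter $-1$.
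For $j\ge2$ we claim that
\begin{equation}\label{eq:rec}
\mathcal A_j=\{\ext_j(p): i<j,\ [i,j-1]\text{ is free},\ p\in\mathcal A_i\}.
\end{equation}
For a member of $\mathcal A_j$, take $i$ to be the first position of its last run of letters $+1$.
This gives one inclusion.
For the other, let $[i,j-1]$ be free.
A demand interval within $[1,j]$ then lies in $[1,i]$, or contains $i-1$ and $i$, or contains $j-1$ and $j$.
In each case $\ext_j(p)$ is non-constant on it.

We compute sets $\mathcal Q_j$ that represent $\mathcal A_j$, starting with $\mathcal Q_1=\mathcal A_1$.
For $j\ge2$, let $\mathcal P_j$ be the right-hand side of \eqref{eq:rec} with $\mathcal Q_i$ in place of $\mathcal A_i$.
Fix $i<j$ and a suffix $q$ on $[j+1,k]$.
The negation of the word $\ext_j(p)\,q$ has the form $p\tilde q$, where $\tilde q$ does not depend on $p$.
Since $\kappa$ is invariant under negation and $\mathcal Q_i$ represents $\mathcal A_i$, it follows that $\mathcal P_j$ represents $\mathcal A_j$.
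We obtain $\mathcal Q_j$ by applying Lemma~\ref{lem:rep} to $\mathcal P_j$.

Up to negation, the feasible words are exactly those consisting of a prefix $p\in\mathcal A_i$ and $k-i$ letters $-1$, for some $i$ such that $[i,k]$ is free.
So an optimal word is found by trying all such $i$ and all $p\in\mathcal Q_i$.

As $T$ is independent, we have $|\mathcal P_j|\le\sum_i(|N(t_i)|+1)\le m+k$.
Each of the $k-1$ applications of Lemma~\ref{lem:rep} therefore makes $O(k(n+m))$ minimum cut computations.
All other steps take polynomial time.
\end{proof}

\section{Node Multiway Cut on $P_6$-free graphs}\label{sec:p6}
We now consider \NMC{}.
If two terminals are adjacent, there is no solution.
A common neighbor of two terminals belongs to every solution, so we delete it.
We may thus assume that the instance is \emph{reduced}, meaning that the sets $N[t]$, $t\in T$, are pairwise disjoint.
Our algorithm needs only the following consequence of $P_6$-freeness, which is preserved by deleting non-terminals:
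\begin{equation}\tag{S}\label{eq:short}
\text{every induced path with both ends in $T$ has at most five vertices.}
\end{equation}
We assume \eqref{eq:short} throughout this section.
Its main effect is that neighborhoods are nested.

\begin{lemma}\label{lem:nested}
Let $A$, $B$ and $Y$ be pairwise anticomplete connected sets, with terminals $s\in A$ and $t\in B$.
Let $U=N(Y)\setminus(N(s)\cup N(t))$.
Then one of $N(A)\cap U$ and $N(B)\cap U$ contains the other.
\end{lemma}
\begin{proof}
Otherwise $U$ contains vertices $z\in N(A)\setminus N(B)$ and $z'\in N(B)\setminus N(A)$.
A shortest $s$--$t$ path in $G[A\cup B\cup Y\cup\{z,z'\}]$ leaves $A$ through $z$ and enters $B$ through $z'$.
Since $z\notin N(s)$ and $z'\notin N(t)$, it has at least two vertices in each of $A$ and $B$.
It is therefore an induced path on at least six vertices, contrary to \eqref{eq:short}.
\end{proof}

Let $X$ be the optimal multiway cut.
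For $t\in T$, let $C_t$ be the component of $G-X$ containing $t$.
We put
\[
R=V\setminus N[T],\qquad \partial_t=N(C_t)\cap(N(t)\cup R).
\]
Note that $C_t\subseteq N[t]\cup R$ and $X\cap N(t)\subseteq\partial_t$.

A \emph{tail with root $t$} is the vertex set of an induced path on at most three vertices that starts at the terminal $t$.
A non-terminal is adjacent to at most one terminal, so there are $O(n+m)$ tails.
Every $z\in N(C_t)$ has a neighbor in a tail contained in $C_t$.
Indeed, by Observation~\ref{obs:two}, $z$ has a neighbor in some $C_s$ with $s\ne t$.
A shortest $s$--$t$ path in $G[C_s\cup\{z\}\cup C_t]$ passes through $z$, and by \eqref{eq:short} it has at most three vertices in $C_t$.

\begin{lemma}\label{lem:leader}
For every $t\in T$ there are a terminal $f(t)\ne t$ and a tail $A_t\subseteq C_{f(t)}$ with root $f(t)$ such that
\begin{enumerate}
\item[(a)] $\partial_t\cap N(C_u)\subseteq N(A_t)$ for every terminal $u\notin\{t,f(t)\}$;
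\item[(b)] $\partial_t\subseteq N(C_{f(t)})$.
\end{enumerate}
\end{lemma}
\begin{proof}
Among all tails $A$ contained in some $C_s$ with $s\ne t$, let $A_t$ maximize $|N(A)\cap\partial_t|$, and let $f(t)$ be its root.
Let $A\subseteq C_u$ be a tail, where $u\notin\{t,f(t)\}$.
No vertex of $\partial_t$ is adjacent to $u$ or to $f(t)$.
By Lemma~\ref{lem:nested} with $Y=C_t$, the sets $N(A)\cap\partial_t$ and $N(A_t)\cap\partial_t$ are comparable, so the first is contained in the second.
Every vertex of $N(C_u)$ has a neighbor in such a tail $A$, which proves (a).
Statement (b) follows from (a) and Observation~\ref{obs:two}.
\end{proof}

We next show that two tails determine $C_t$.
A \emph{piece} is a connected set $A$ that contains exactly one terminal and has no terminal in $N(A)$.
Every $C_t$ is a piece.

\begin{lemma}\label{lem:family}
In polynomial time we can compute a family $\mathcal C$ of $O(k(n+m)^2)$ pieces such that $C_t\in\mathcal C$ for every $t\in T$.
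\end{lemma}
\begin{proof}
Fix $t\in T$.
Let $s=f(t)$ and $r=f(s)$, and put $A=A_t\subseteq C_s$ and $B=A_s\subseteq C_r$.
We show how to construct $C_t$ from $t$, $A$ and $B$.
The family $\mathcal C$ is obtained by running this construction for every terminal and every pair of tails, and keeping the outcome whenever it is defined and is a piece.
Let $Z=N(A)\cap N(B)$.
Since $r\ne s$, we have $Z\subseteq X$.
Below, (a) and (b) refer to Lemma~\ref{lem:leader}.

\medskip\noindent\emph{Case 1: $r\ne t$.}
We first show that
\begin{equation}\label{eq:case1}
N(C_t)\cap(N(s)\cup R)\subseteq Z.
\end{equation}
Let $z$ belong to the left-hand side.
Then $z\in\partial_s$.
This is immediate if $z\in N(s)$, and it follows from (b) for $t$ if $z\in R$.
As $t\notin\{s,r\}$, statement (a) for $s$ gives $z\in N(B)$.
If $z\in N(s)$, then $z\in N(A)$ because $s\in A$.
If $z\in R$, then $z\in\partial_t\cap N(C_r)$, and (a) for $t$ gives $z\in N(A)$.
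This proves \eqref{eq:case1}.

Let $Q$ be the component of $G[(N[s]\cup R)\setminus Z]$ containing $s$.
Then $C_s\subseteq Q$.
By \eqref{eq:case1}, $Q$ avoids $N(C_t)$, so $Q$ is anticomplete to $C_t$.
On the other hand, $X\cap N(t)\subseteq N(C_s)\subseteq N[Q]$ by (b).
Together with \eqref{eq:case1}, this shows that the set
\[
M=\{t\}\cup(N(t)\setminus N[Q])\cup(R\setminus Z)
\]
contains $C_t$ and avoids $N(C_t)$.
Hence $C_t$ is the component of $G[M]$ containing $t$.

\medskip\noindent\emph{Case 2: $r=t$.}
Let $G'=G[(N[s]\cup N[t]\cup R)\setminus Z]$, and let $W$ be the union of the components of $G'$ containing $s$ or $t$.
Then $C_s\cup C_t\subseteq W$.
Let $u\notin\{s,t\}$ be a terminal.
We claim that
\begin{equation}\label{eq:case2}
\text{no vertex of $G'$ has neighbors both in $C_s\cup C_t$ and in $C_u$.}
\end{equation}
Such a vertex $z$ would belong to $X$.
If $z\in N(t)$, then $z\in N(A)$ by (a) for $t$, and $z\in N(B)$ because $t\in B$.
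The case $z\in N(s)$ is symmetric.
If $z\in R$, then $z$ lies in one of $\partial_s$ and $\partial_t$, and hence in both by (b).
Applying (a) to both terminals gives $z\in N(A)\cap N(B)$.
In all cases $z\in Z$, a contradiction.

We next show that $W$ is anticomplete to $C_u$.
Otherwise, take a shortest path $P$ from $u$ to $\{s,t\}$ in $G[W\cup C_u]$.
By symmetry, assume that $P$ ends in $t$.
Let $z$ be the first vertex of $P$ outside $C_u$.
Then $z\in W\cap X$, and by \eqref{eq:case2} it has no neighbor in $C_s\cup C_t$.
In particular, $z\in R$.
By \eqref{eq:short}, $P$ has the form $u,y,z,v,t$, where $y\in C_u$ and $v\in W\cap N(t)$.
As $v$ is adjacent to $z$, we have $v\notin C_t$, and so $v\in X\cap N(t)$.
By (b), $v$ has a neighbor in $C_s$, although it is not adjacent to $s$.
By \eqref{eq:case2}, it has no neighbor in $C_u$.
A shortest $u$--$s$ path in $G[C_u\cup\{z,v\}\cup C_s]$ therefore uses $z$, $v$ and at least two vertices of each of $C_u$ and $C_s$.
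This contradicts \eqref{eq:short}.

It follows that $N(W)\subseteq X$.
Indeed, a vertex of $N(W)\setminus X$ would lie in a component of $G-X$ without terminals.
It would then belong to $R\setminus Z$, and hence to $W$.
Consequently, $(X\setminus W)\cup S$ is a multiway cut for every set $S\subseteq W\setminus\{s,t\}$ that separates $s$ from $t$ in $G[W]$.
Thus $X\cap W$ is the unique lightest such set, and one minimum cut computation finds it.
Then $C_t$ is the component of $G[W\setminus X]$ containing $t$.
\end{proof}

It remains to select the right pieces from $\mathcal C$.
We remove them one at a time, following the function $f$, so that the boundary of each remaining part is covered by few pieces.
A \emph{block} is a component of $G-N[A_1\cup A_2\cup A_3\cup A_4]$, where $A_1,\ldots,A_4\in\mathcal C\cup\{\emptyset\}$.
There are polynomially many blocks.

For $s\in T$, let $D_s=N(C_s)\setminus N(s)$.
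A connected set $Y$ is \emph{good} if $N(Y)=\emptyset$, or if there is a terminal $a\notin Y$, called an \emph{anchor} of $Y$, such that
\[
N(Y)\subseteq N(C_a)\cup\bigcup_{s\in T\setminus Y}D_s .
\]
In either case $N(Y)\subseteq X$.
Hence a good set $Y$ contains $C_s$ for every terminal $s\in Y$, and is anticomplete to $C_s$ for every terminal $s\notin Y$.

\begin{lemma}\label{lem:good}
Let $Y$ be a good set.
Then $Y$ is a block.
If $Y$ contains a terminal, then it contains a terminal $b$ such that every component of $G[Y\setminus N[C_b]]$ is good.
\end{lemma}
\begin{proof}
If $N(Y)=\emptyset$, then $Y$ is a component of $G$ and hence a block.
Otherwise let $a$ be an anchor, and take an inclusion-minimal set $O\subseteq T\setminus Y$ with $N(Y)\setminus N(C_a)\subseteq\bigcup_{s\in O}D_s$.
For each $s\in O$, choose a vertex $z_s\in N(Y)\cap D_s$ that lies in no $D_{s'}$ with $s'\in O\setminus\{s\}$.

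For distinct $s,s'\in O$, we have $z_s\in N(s')$ or $z_{s'}\in N(s)$.
Otherwise $z_s\notin N(C_{s'})$, $z_{s'}\notin N(C_s)$, and neither vertex is adjacent to $s$ or $s'$.
This would contradict Lemma~\ref{lem:nested} for $C_s$, $C_{s'}$ and $Y$.
Each $z_s$ is adjacent to at most one terminal, so $\binom{|O|}{2}\le|O|$ and $|O|\le3$.
Thus $N(Y)$ is covered by the neighborhoods of at most four members of $\mathcal C$ that are anticomplete to $Y$.
Hence $Y$ is a block.

For the second statement, let $b=f(a)$ if $Y$ has the anchor $a$ and $f(a)\in Y$.
Otherwise let $b$ be any terminal of $Y$.
Let $Y'$ be a component of $G[Y\setminus N[C_b]]$, so that $N(Y')\subseteq N(Y)\cup N(C_b)$.
If $N(Y)=\emptyset$, then $b$ is an anchor of $Y'$.
Otherwise, Lemma~\ref{lem:leader}(b) gives $X\cap N(a)\subseteq D_{f(a)}$, and so $N(C_a)\subseteq D_a\cup D_{f(a)}$.
Neither $a$ nor $f(a)$ lies in $Y'$.
Hence $b$ is again an anchor of $Y'$.
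\end{proof}

\begin{theorem}\label{thm:p6}
\NMC{} can be solved in polynomial time on all vertex-weighted instances that satisfy \eqref{eq:short}, and in particular on $P_6$-free graphs.
\end{theorem}
\begin{proof}
We reduce the instance, compute $\mathcal C$ by Lemma~\ref{lem:family}, and list all blocks.
We process the blocks $Y$ by increasing size.
If $Y$ has no terminal, let $\val(Y)=0$.
Otherwise let
\[
\val(Y)=\min_{A}\Big(w(N(A)\cap Y)+\sum_{Y'}\val(Y')\Big).
\]
Here $Y'$ ranges over the components of $G[Y\setminus N[A]]$, and $A$ ranges over the members of $\mathcal C$ contained in $Y$ for which all these components are blocks.
An empty minimum is $\infty$.
The computation takes polynomial time.

Every $A\in\mathcal C$ is a piece.
By induction, a finite value $\val(Y)$ is therefore the weight of a multiway cut of $G[Y]$, which we store with it.
Conversely, we show by induction that $\val(Y)\le w(X\cap Y)$ for every good set $Y$.
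This is clear if $Y$ has no terminal.
Otherwise take $A=C_b$, with $b$ as in Lemma~\ref{lem:good}.
The components $Y'$ are good, and hence are blocks.
Since $N(C_b)\subseteq X$, we get
\[
\val(Y)\le w(N(C_b)\cap Y)+\sum_{Y'}w(X\cap Y')\le w(X\cap Y).
\]
The components of $G$ are good, so the union of the cuts stored for them is optimal.
\end{proof}

\section{Dichotomies on $H$-free graphs}\label{sec:dich}
Two more classes are needed for the classification of \NMC{}.

\begin{lemma}\label{lem:small}
\NMC{} can be solved in polynomial time on $3P_2$-free graphs and on $(P_2+P_4)$-free graphs.
\end{lemma}
\begin{proof}
Assume that the instance is reduced, and define $X$ and $C_t$ as in Section~\ref{sec:p6}.
Suppose first that $C_u=\{u\}$ for all terminals $u$ except possibly two, say $s$ and $t$.
This always holds if $G$ is $3P_2$-free.
Then $X$ consists of $N(T\setminus\{s,t\})$ and the lightest $s$--$t$ separator in $G-N[T\setminus\{s,t\}]$.

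Otherwise $G$ is $(P_2+P_4)$-free, and there are three distinct terminals $t_1,t_2,t_3$ with edges $e_i=\{t_i,u_i\}\subseteq C_{t_i}$.
We claim that $X$ is the set of vertices with neighbors in at least two of $e_1,e_2,e_3$.
Every such vertex is clearly in $X$.
For the converse, let $z\in X$ have neighbors in $C_s$ and $C_t$, where $s\ne t$.
A shortest $s$--$t$ path in $G[C_s\cup\{z\}\cup C_t]$ has at least four vertices.
If $t_i\notin\{s,t\}$, this path cannot be anticomplete to $e_i$, so $z$ has a neighbor in $e_i$.
There is such an index $i$.
Repeating the argument with $t_i$ and $s$ in place of $s$ and $t$ gives a second index.

In both cases, $X$ is among polynomially many sets that we can list.
We return the lightest one that is a multiway cut.
\end{proof}

\begin{theorem}\label{thm:dichnmc}
Let $H$ be a graph.
If $H$ is an induced subgraph of $P_6$, $P_2+P_4$ or $3P_2$, then \NMC{} is polynomial-time solvable on vertex-weighted $H$-free graphs.
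Otherwise it is NP-complete on $H$-free graphs, even with unit weights and three terminals.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{thm:p6} and Lemma~\ref{lem:small}.
For the second, we combine known results with standard reductions.

Unweighted \NMC{} is NP-complete on graphs of independence number three \cite{PT20}.
The terminals of a non-trivial instance are independent, so there are three of them.
This covers every $H$ that contains an induced $4P_1$.

If $H$ has a cycle, take such an instance and subdivide every edge $|V(H)|$ times.
The resulting graph is $H$-free, as its girth exceeds $|V(H)|$.
The optimum is unchanged, since a subdivision vertex in a multiway cut can be replaced by a non-terminal end of its original edge.

If $H$ is a forest with a vertex of degree at least three, then line graphs are $H$-free.
Unweighted \textsc{Edge Multiway Cut} is NP-complete for three terminals \cite{DJPSY94}.
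Attach a pendant edge to each terminal and take the line graph, with the three pendant edges as its terminals.
Its multiway cuts are exactly the edge multiway cuts of the original instance.

In the remaining case, $H$ is a disjoint union of paths $P_{n_1},P_{n_2},\ldots$ with $\sum_i\lceil n_i/2\rceil\le3$.
Such a graph is an induced subgraph of $P_6$, $P_2+P_4$ or $3P_2$.
\end{proof}

For arbitrary demands, fewer cases are tractable.

\begin{theorem}\label{thm:dichvmc}
Let $H$ be a graph.
If $H$ is an induced subgraph of $P_1+P_4$, then \VMC{} is polynomial-time solvable on vertex-weighted $H$-free graphs.
Otherwise it is NP-complete on $H$-free graphs, even with unit weights.
\end{theorem}
\begin{proof}
The unweighted problem is NP-complete on split graphs \cite{Pap12}, which are $2P_2$-free.
Every $2P_2$-free induced subgraph of $P_6$, $P_2+P_4$ or $3P_2$ is an induced subgraph of $P_1+P_4$.
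So the hardness statement follows from Theorem~\ref{thm:dichnmc}.

Now let $G$ be $(P_1+P_4)$-free, and let $X$ be the optimal multicut, assuming that one exists.
Suppose first that exactly two components of $G-X$ contain terminals, and let $C$ be one of them.
Then $G[C]$ is connected and $P_4$-free, so it is a single vertex or a join of two graphs.
Hence it has a dominating set $D$ of at most two vertices, and $T\cap C=T\cap N[D]$.
Thus $X$ is the lightest set separating $T\cap N[D]$ from the other terminals.

Otherwise there are terminals $a,b,c$ in three different components of $G-X$.
Let $Z\subseteq X$ be the set of vertices adjacent to at least two of them.
We claim that $a,b,c$ lie in different components of $G-Z$.
If not, take a shortest path of $G-Z$ joining two of them, say $a,v_1,\ldots,v_\ell,b$.
Then $\ell\ge2$, so the path contains an induced $P_4$, and $c$ must be adjacent to some $v_i$.
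Since $v_\ell\notin Z$, we have $i<\ell$.
This gives a shorter path from $a$ to $c$, a contradiction.
Therefore $G-Z$ is disconnected, and hence $P_4$-free.
In particular it is AT-free, and Theorem~\ref{thm:at} finds $X\setminus Z$.

We try all sets $D$ of at most two vertices, and all triples $a,b,c$ for which $Z\cap T=\emptyset$ and $G-Z$ is $P_4$-free.
We return the lightest multicut obtained, or report that there is none.
\end{proof}

\section{Concluding Remarks}
We have solved \VMC{} on AT-free graphs and \NMC{} on $P_6$-free graphs, and classified both problems under one forbidden induced subgraph.
The first algorithm uses the demands only through their intervals.
It therefore also solves \textsc{Steiner Multicut} with undeletable terminals on AT-free graphs, where a demand is a set of terminals that must not lie in a single component.
The demand interval then runs from the first to the last terminal of the set.

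We have not tried to optimize the running times, and the exponent in Theorem~\ref{thm:p6} is large.
It would be interesting to reduce it, and to know whether a linear number of minimum cuts suffices in Theorem~\ref{thm:at}.
Our methods rely on the terminals being undeletable.
A natural next question is whether weighted \NMC{} with deletable terminals, which generalizes weighted \textsc{Vertex Cover}, is polynomial-time solvable on $P_6$-free graphs.

\end{document}
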